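\documentclass[final]{siamltex}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,mathrsfs,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp small-gain theorems for nonlinear stochastic feedback systems with multiplicative white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the optimal small-gain condition for the systems $dX=[AX+h(X)]dt+\sum_k\sigma_kX\,dW^k$ on the nonnegative orthant studied by Jiang and Lv, where $A$ is cooperative, the $\sigma_k$ are diagonal and the open loop is almost surely exponentially stable. Let the matrix $L$ bound the derivatives of the output function entrywise. We prove that every bounded $h$ with this bound yields a globally attracting random equilibrium if and only if each irreducible block of the linear system with drift $A+L$ either has a negative top Lyapunov exponent, or has exponent zero and carries noise. No monotonicity of $h$ is needed. For single loop systems with equal noise intensities, the critical gain is computed in every dimension. We then decide whether noise makes the gain condition superfluous. For positive feedback with positive basal production it does, exactly when every component is reached by the noise through $A$. For negative feedback it does not: the two-dimensional Goodwin system, which is globally stable without noise, fails to synchronize for large Hill coefficients and suitably small noise.
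\end{abstract}

\section{Introduction}
Since the work of Zames \cite{Z}, the stability of a feedback loop has been inferred from a bound on the gain around it. Angeli and Sontag \cite{AS} developed this principle for monotone control systems, and Marcondes de Freitas and Sontag \cite{FS} carried it over to systems with real noise. Jiang and Lv treated white noise, additive in \cite{JL1} and multiplicative in \cite{JL}.

The paper \cite{JL} concerns system (\ref{sde}) below. It assumes that the fundamental matrix of the open loop is bounded entrywise by $R(\omega)e^{-\lambda t}$, with $R$ integrable and independent of the past, and that $h$ is bounded and monotone or anti-monotone, with partial derivatives bounded by $M$. Its Small-gain Theorem I gives a globally attracting random equilibrium provided that
\begin{equation}\label{old}
Md^2\,\E R/\lambda<1 .
\end{equation}
Dong, Zhang and Zheng \cite{DZZ} extended the method to time-periodic outputs. The strongest later criterion known to us is due to Lv \cite{Lv}. It dispenses with boundedness and monotonicity, allows general matrices $A$ and $\sigma_k$, and requires $\ell\,\E\overline R/\lambda<1$, where $\ell$ is the Euclidean Lipschitz constant of $h$ and $\overline Re^{-\lambda t}$ bounds the Frobenius norm of the fundamental matrix. Jiang and Lv point out that their bounds are conservative, and they leave the best estimate in dimension $d\ge2$ open.

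We answer two questions in the setting of \cite{JL}. The first is what the optimal small-gain condition is. Let $L$ bound the derivatives of $h$ entrywise, and let $\Lambda(A+L)$ be the top Lyapunov exponent of the linear system with drift $A+L$ and the given noise. We show that $\Lambda(A+L)<0$ is sufficient for global stability and that $\Lambda(A+L)>0$ is not, and we settle the critical case completely (Theorems \ref{thm:exp} and \ref{thm:iff}). For such a class of outputs, the conditions of \cite{JL} and \cite{Lv} both force $A+L$ to be a Hurwitz matrix, which is strictly more than we need. In the numerical example of \cite[Remark 4]{JL}, the admissible gain rises from about $0.036$ to at least $720$.

The second question is whether a gain condition is needed at all once noise is present. For monotone outputs with positive basal production, we find the exact condition on $A$ and the $\sigma_k$ under which every gain is admissible (Theorem \ref{thm:pos}). Moreover, noise on any one species makes the Othmer--Tyson and Griffith systems globally stable for all parameter values. The analogous statement for anti-monotone outputs is false, already for the two-dimensional Goodwin system with independent noises on both species (Theorem \ref{thm:neg}).

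Several ideas come from earlier work. Comparison with $A+L$ underlies the positive Aizerman theorem for deterministic systems, see \cite{PG,PDB}, and the passage from pathwise contraction to a random equilibrium is as in \cite{Lv}. The exponent $\Lambda$ governs persistence and extinction in the patch models of \cite{ERSS,HNY}. That ergodicity implies synchronization for order-preserving systems is due to Chueshov and Scheutzow \cite{CS}, see also \cite{FGS}; for nondegenerate noise, the qualitative part of Theorem \ref{thm:pos} can be obtained in that way. We use the splitting idea of Dubins and Freedman \cite{DF}, in a form close to that of Butkovsky and Scheutzow \cite{BS}. Theorem \ref{thm:neg} is an instance of shear-induced chaos, for which positive Lyapunov exponents were proved in other oscillators in \cite{BG,CE} and most recently by Baxendale \cite{Ba}. Its proof adapts the Fisher information and compactness method of Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}. We apply that method to the two-point motion, in a variational form that needs no hypoelliptic estimate.

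Section 2 sets up the problem. Section 3 contains the comparison estimates and a splitting criterion. Section 4 proves the theorems and applies them to single loop systems. Section 5 discusses what remains open.

\section{Problem and preliminaries}
We consider the It\^o system
\begin{equation}\label{sde}
dX_t=[AX_t+h(X_t)]dt+\sum_{k=1}^d\sigma_kX_t\,dW^k_t,\qquad X_t\in\R^d_+ ,
\end{equation}
where $\sigma_k={\rm diag}(\sigma_k^1,\dots,\sigma_k^d)$, and $h:\R^d_+\to\R^d_+$ is locally Lipschitz with at most linear growth. The index $i$ is called {\it noisy} if $\sigma_k^i\neq0$ for some $k$. The following assumption is in force throughout.
\begin{enumerate}[(A)]
\item $A=(a_{ij})$ is cooperative, that is, $a_{ij}\ge0$ for $i\ne j$.
\end{enumerate}
Here $W$ is the canonical two-sided Wiener process on $\Omega=C_0(\R,\R^d)$, and $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The Wiener measure $\PP$ charges every nonempty open set, each $\theta_T$ with $T\neq0$ is ergodic, and the past and future $\sigma$-algebras $\mathscr F_-$ and $\mathscr F_+$ are independent. A random variable $R$ is {\it tempered} if $\log^+|R(\theta_t\omega)|=o(|t|)$ almost surely.

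Inequalities between vectors or matrices are entrywise, and $x\ll y$ means $x_i<y_i$ for all $i$. We write $[x]=(|x_1|,\dots,|x_d|)$, $|x|=\sum_i|x_i|$ and $\one=(1,\dots,1)$. The norm $\|\cdot\|$ is the operator norm induced by $|\cdot|$. The map $h$ is {\it monotone} if $x\le y$ implies $h(x)\le h(y)$.

Put $B_t=\sum_k\sigma_kW_t^k={\rm diag}(B^i_t)$ and $C=\sum_k\sigma_k^2={\rm diag}(c_i)$. Then $Y_t=e^{-B_t}X_t$ solves
\begin{equation}\label{ode}
\dot Y=e^{-B_t}\big[(A-\tfrac12C)e^{B_t}Y+h(e^{B_t}Y)\big].
\end{equation}
This ordinary differential equation defines the solution $\varphi(t,\omega)x$ for {\it every} $\omega$. It is continuous in $(t,\omega,x)$, it forms a random dynamical system (RDS) over $\theta$, and
\begin{equation}\label{low}
(\varphi(t,\omega)x)_i\ge x_i\exp\big((a_{ii}-\tfrac12c_i)t+B_t^i\big).
\end{equation}
If $h$ is monotone, then (\ref{ode}) is cooperative. By the Kamke--M\"uller comparison theorem \cite{C,Sm}, $\varphi$ then preserves order, subsolutions stay below solutions, and supersolutions stay above them.

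For a cooperative matrix $Q$, let $\Phi_Q(t,\omega)\ge0$ be the fundamental matrix of $dZ=QZ\,dt+\sum_k\sigma_kZ\,dW^k$. It is increasing in $Q$. Its top Lyapunov exponent is
\[
\Lambda(Q)=\lim_{t\to\infty}\tfrac1t\log\|\Phi_Q(t,\omega)\|=\lim_{t\to\infty}\tfrac1t\,\E\log\|\Phi_Q(t)\|\quad\PP\mbox{-a.s.}
\]
Since $\E\Phi_Q(t)=e^{Qt}$, Jensen's inequality gives
\begin{equation}\label{jensen}
\Lambda(Q)\le s(Q):=\max\{{\rm Re}\,\mu:\mu\mbox{ is an eigenvalue of }Q\}.
\end{equation}
We call $j$ {\it $Q$-accessible} from $i$ if $j=i$, or if there is a chain $i=i_0,\dots,i_l=j$ of distinct indices with all $Q_{i_{r+1}i_r}>0$. For $t>0$ and every $\omega$, this is equivalent to $(\Phi_Q(t,\omega))_{ji}>0$. Mutual accessibility divides the indices into {\it classes}. For a class $I$, let $\Lambda_I(Q)$ be the top exponent of the principal subsystem indexed by $I$. Positivity shows that no principal subsystem has an exponent above $\Lambda(Q)$. Moreover $\Lambda(Q)=\max_I\Lambda_I(Q)$, because $\Phi_Q$ is block triangular \cite{He}.

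We shall use the following conditions.
\begin{enumerate}[(L)]
\item $\Lambda(A)<0$.
\end{enumerate}
\begin{enumerate}[(G)]
\item $h(x)\le\Gamma+Gx$ for a vector $\Gamma\gg0$ and a matrix $G\ge0$ with $\Lambda(A+G)<0$.
\end{enumerate}
Condition (L) is the open-loop assumption of \cite{JL}. Under (L), every bounded $h$ satisfies (G) with $G=0$.

\begin{definition}
For a matrix $L\ge0$, we write $h\in\mathcal H(L)$ if
\[
{\rm sgn}(x_i-y_i)\,\big(h_i(x)-h_i(y)\big)\le(L[x-y])_i\qquad\mbox{for all }x,y\in\R^d_+\mbox{ and all }i.
\]
\end{definition}
For $C^1$ outputs it suffices that $\partial_ih_i\le L_{ii}$ and $|\partial_jh_i|\le L_{ij}$ for $j\ne i$. The outputs in (\ref{old}) belong to $\mathcal H(M\one\one^T)$.

\begin{definition}
System (\ref{sde}) is globally stable if there is a random variable $v$ such that, almost surely, $\varphi(t,\theta_{-t}\omega)x\to v(\omega)$ as $t\to\infty$, uniformly for $x$ in bounded sets. It is globally stable with rate $\gamma>0$ if the error is $O(e^{-\gamma t})$ on bounded sets. It synchronizes if $\varphi(t,\cdot)x-\varphi(t,\cdot)y\to0$ in probability for all $x,y$.
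\end{definition}

The limit $v$ is a random equilibrium, $\varphi(t,\omega)v(\omega)=v(\theta_t\omega)$, by the cocycle property. It is the only one, since any other equilibrium $v'$ satisfies $v'(\omega)=\varphi(t,\theta_{-t}\omega)v'(\theta_{-t}\omega)$, and the law of $v'\circ\theta_{-t}$ does not depend on $t$. Global stability implies the pull-back attraction obtained in \cite{JL}, which in turn implies synchronization. Our positive results give the strongest of these three properties, and our negative results disprove the weakest.

\section{Comparison and behaviour of the RDS}
We begin with the linear estimates. A small fractional moment of $R$ is always finite, and it replaces the integrability assumed in \cite{JL}.

\begin{lemma}\label{lem:lin}
Let $Q$ be cooperative, $0<\gamma<-\Lambda(Q)$ and $\Gamma\gg0$. Define
\[
R(\omega)=\sup_{t\ge0}e^{\gamma t}\|\Phi_Q(t,\omega)\|,\qquad b(\omega)=\int_{-\infty}^0\Phi_Q(-s,\theta_s\omega)\Gamma\,ds .
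\]
Then $R$ is $\mathscr F_+$-measurable, $b\gg0$ is $\mathscr F_-$-measurable, both are tempered, and $\E R^\eta+\E|b|^\eta<\infty$ for some $\eta\in(0,1]$.
\end{lemma}
\begin{proof}
Choose $T$ with $\E\log(e^{\gamma T}\|\Phi_Q(T)\|)<0$. The variable
\[
R_0(\omega)=\sup_{0\le s\le t\le T}e^{\gamma(t-s)}\|\Phi_Q(t-s,\theta_s\omega)\|
\]
has moments of all orders, because $\Phi_Q$ and $\Phi_Q^{-1}$ solve linear SDEs. Hence $\rho=\E(e^{\gamma T}\|\Phi_Q(T)\|)^\eta<1$ for small $\eta>0$, and independence of increments gives $\E R^\eta\le\E R_0^\eta\sum_n\rho^n<\infty$.

Next, $R_1(\omega)=\sup_{0\le s\le T}R(\theta_s\omega)\le R_0(\omega)R(\theta_T\omega)$, and the two factors are independent. So $\E R_1^\eta<\infty$, and $R$ is tempered by the Borel--Cantelli lemma. Finally,
\[
|b(\omega)|\le|\Gamma|\int_{-\infty}^0e^{\gamma s}R(\theta_s\omega)\,ds\le|\Gamma|\,T\sum_{n\ge0}e^{-\gamma nT}R_1(\theta_{-(n+1)T}\omega).
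\]
The first bound shows that $b$ is tempered, and the second that $\E|b|^\eta<\infty$. Measurability and positivity are clear from the definitions.
\qquad\end{proof}

\begin{lemma}\label{lem:abs}
Let {\rm(G)} hold, and take $\gamma,R,b,\eta$ from Lemma \ref{lem:lin} with $Q=A+G$.
\begin{enumerate}[{\rm(i)}]
\item $\varphi(t,\omega)x\le b(\theta_t\omega)+\Phi_Q(t,\omega)x$, and
$\E|\varphi(t,\cdot)x|^\eta\le\E|b|^\eta+e^{-\eta\gamma t}|x|^\eta\,\E R^\eta$.
\item Almost surely, for each $s\ge0$ and $r>0$, we have $\varphi(t-s,\theta_{-t}\omega)x\le2b(\theta_{-s}\omega)$ for all $|x|\le r$ and all large $t$.
\item If $h$ is monotone, then $\varphi(t,\theta_{-t}\omega)(2b(\theta_{-t}\omega))$ decreases, as $t\to\infty$, to an $\mathscr F_-$-measurable random equilibrium.
\end{enumerate}
\end{lemma}
\begin{proof}
The process $b(\theta_t\omega)$ solves (\ref{sde}) with $h$ replaced by $\Gamma+Gx$, so (i) follows by comparison. Assertion (ii) follows from (i), since $b\gg0$ and $R(\theta_{-t}\omega)e^{-\gamma t}\to0$. Since $h\le2\Gamma+Gx$, comparison also gives $\varphi(t,\omega)(2b(\omega))\le2b(\theta_t\omega)$. For monotone $h$ this yields the monotonicity in (iii), and the limit is an equilibrium by continuity.
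\qquad\end{proof}

\begin{lemma}\label{lem:diff}
Let $g$ be a monotone output function with RDS $\psi$. Suppose that ${\rm sgn}(x_i-y_i)(h_i(x)-h_i(y))\le g_i([x-y])$ for all $x,y,i$. Then
\[
[\varphi(t,\omega)x-\varphi(t,\omega)y]\le\psi(t,\omega)[x-y].
\]
\end{lemma}
\begin{proof}
Let $Y,Y'$ be the corresponding solutions of (\ref{ode}). The function $\zeta=[Y-Y']$ is absolutely continuous. By (A) and the hypothesis, $\dot\zeta\le e^{-B_t}[(A-\frac12C)e^{B_t}\zeta+g(e^{B_t}\zeta)]$ almost everywhere. Thus $\zeta$ is a subsolution of the cooperative equation that defines $\psi$.
\qquad\end{proof}

\begin{lemma}\label{lem:unst}
Let {\rm(G)} hold, $h(0)=0$, and $h(x)\ge Lx$ for $|x|\le\delta$, where $L\ge0$ and $\delta>0$. If $\Lambda_I(A+L)>0$ for some class $I$ of $A+L$, then (\ref{sde}) does not synchronize.
\end{lemma}
\begin{proof}
Let $\Psi$ be the fundamental matrix of the block $I$ of $A+L$, and let $\mu(P)$ denote the smallest column sum of a matrix $P\ge0$. Then $|Pz|\ge\mu(P)|z|$ for $z\ge0$. All entries of $\Psi(1,\omega)$ are positive, and
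\[
\mu(\Psi(t+1,\omega))\ge\|\Psi(t,\theta_1\omega)\|\min_{i,j}\Psi_{ij}(1,\omega).
\]
Hence $t^{-1}\log\mu(\Psi(t))\to\Lambda_I(A+L)$ almost surely. Also $\log\mu(\Psi(t))\ge\ell_t:=\min_i((a_{ii}-\frac12c_i)t+B_t^i)$, and $\ell_t/t$ converges in $\mathcal L^1$. By Fatou's lemma, $\E\log\mu(\Psi(T))>0$ for some $T$.

Suppose that $X_t=\varphi(t,\cdot)\one\to0$ in probability. Since $0$ is a solution and $\varphi$ is continuous, the events $F_n=\{|X_t|\le\delta\mbox{ on }[nT,(n+1)T]\}$ satisfy $\PP(F_n)\to1$. Let $X^I$ be the part of $X$ indexed by $I$. The increment $\log|X^I_{(n+1)T}|-\log|X^I_{nT}|$ is at least $\log\mu(\Psi(T,\theta_{nT}\omega))$ on $F_n$, by comparison. It is always at least $\ell_T(\theta_{nT}\omega)$, by (\ref{low}). Both bounds are integrable, with laws independent of $n$. The expected increments therefore have a positive lower limit, and $\E\log|X^I_{nT}|\to\infty$. This contradicts Lemma \ref{lem:abs}(i).
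\qquad\end{proof}

The last result of this section reduces global stability for monotone outputs to a deterministic control problem.

\begin{proposition}\label{pro:split}
Let $h$ be monotone, let {\rm(G)} hold, and assume
\begin{enumerate}[{\rm(S)}]
\item for every $r>0$ there are $T>0$ and $\omega,\omega'\in\Omega$ with $\varphi(T,\omega)(r\one)\ll\varphi(T,\omega')0$.
\end{enumerate}
Then (\ref{sde}) is globally stable with a positive rate.
\end{proposition}
\begin{proof}
Put $C_0=\E|b|^\eta$ and apply (S) with $r=(4C_0)^{1/\eta}$. The relation $\ll$ persists when both paths are continued in the same way, since $\varphi(t,\omega)y-\varphi(t,\omega)x\ge\Phi_A(t,\omega)(y-x)$ for $y\ge x$. So we may take $T$ so large that
\[
\E|\varphi(T,\cdot)x|^\eta\le C_0+\tfrac14|x|^\eta\qquad\mbox{for all }x.
\]
By continuity and the full support of $\PP$, the relation in (S) holds with probability $p>0$ for two independent Wiener paths.

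Let $X_n=\varphi(nT,\omega)x$ and $Y_n=\varphi(nT,\omega')0$ be driven by independent paths, and let $\tau=\min\{n\ge1:X_n\le Y_n\}$. Whenever $|X_n|\le r$, the conditional probability of $X_{n+1}\le Y_{n+1}$ is at least $p$, by monotonicity. Put $\epsilon=p/(2C_0)$ and $U(x)=1+\epsilon|x|^\eta$. On $\{\tau>n\}$, the conditional expectation of $U(X_{n+1})1_{\{\tau>n+1\}}$ given the first $n$ steps is at most
\[
\begin{array}{ll}
1-p+\epsilon(C_0+\frac14|X_n|^\eta)\le(1-\frac p2)\,U(X_n)&\mbox{if }|X_n|\le r,\\[3pt]
1+\frac\epsilon2|X_n|^\eta\le\frac{1+p}{1+2p}\,U(X_n)&\mbox{if }|X_n|>r.
\end{array}
\]
Hence $\PP(\tau>n)\le\rho^nU(x)$ with some $\rho<1$. The Markov semigroup preserves increasing functions. Conditioning at time $\tau$ therefore gives $\E F(X_n)-\E F(Y_n)\le\rho^nU(x)$ for every increasing Borel function $F:\R^d_+\to[0,1]$.

This last inequality involves only the two marginal laws, so we may now drive both solutions by the same path. Then they are ordered. Taking $F(y)=\min(y_i,N)/N$ for each $i$ and using Lemma \ref{lem:abs}(i), we get
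\[
\E\min\big(1,|\varphi(nT,\cdot)x-\varphi(nT,\cdot)0|\big)\le C_1(1+|x|^\eta)(N\rho^n+N^{-\eta}).
\]
With $N=\rho^{-n/2}$, the right side decays exponentially in $n$. The vector $b(\theta_{-nT}\omega)$ is independent of the increments on $[-nT,0]$ and has a finite $\eta$th moment. By the Borel--Cantelli lemma, the diameter of the order interval
\[
J_n(\omega)=\big\{y:\ \varphi(nT,\theta_{-nT}\omega)0\le y\le\varphi(nT,\theta_{-nT}\omega)(b(\theta_{-nT}\omega)+\one)\big\}
\]
is almost surely $O(e^{-cn})$, for a constant $c>0$.

Finally, let $t\ge2nT$. Lemma \ref{lem:abs}(i) gives
\[
\varphi(t-nT,\theta_{-t}\omega)x\le b(\theta_{-nT}\omega)+R(\theta_{-t}\omega)e^{-\gamma t/2}|x|\one .
\]
For $x$ in a bounded set and $n$ large, it follows that $\varphi(t,\theta_{-t}\omega)x\in J_n(\omega)$ for all $t\ge2nT$. This proves the assertion.
\qquad\end{proof}

\section{Stability and small-gain theorems}
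We treat in turn outputs with a prescribed gain, positive feedback of arbitrary gain, and negative feedback of large gain.

\subsection{Type one: outputs with a prescribed gain}
The subcritical case needs neither boundedness nor monotonicity of $h$.

\begin{theorem}\label{thm:exp}
Let $h\in\mathcal H(L)$ and $\Lambda(A+L)<0$. Then (\ref{sde}) is globally stable with every rate $\gamma<-\Lambda(A+L)$. Moreover, almost surely,
\[
[\varphi(t,\omega)x-v(\theta_t\omega)]\le\Phi_{A+L}(t,\omega)[x-v(\omega)]\qquad\mbox{for all }t\ge0,\ x\in\R^d_+ .
\]
\end{theorem}
\begin{proof}
Taking $y=0$ in the definition of $\mathcal H(L)$ gives $h(x)\le h(0)+Lx$ for $x\gg0$, and by continuity for all $x$. So (G) holds with $G=L$. For $t'\ge t$, Lemma \ref{lem:abs}(i) gives $\varphi(t'-t,\theta_{-t'}\omega)0\le b(\theta_{-t}\omega)$. Lemma \ref{lem:diff} with $g(z)=Lz$ then yields
\[
|\varphi(t',\theta_{-t'}\omega)0-\varphi(t,\theta_{-t}\omega)x|\le R(\theta_{-t}\omega)e^{-\gamma t}\big(|b(\theta_{-t}\omega)|+|x|\big).
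\]
Since $R$ and $b$ are tempered and $\gamma<-\Lambda(A+L)$ is arbitrary, the first assertion follows. The second is Lemma \ref{lem:diff} with $y=v(\omega)$.
\qquad\end{proof}

\textsc{{\it Remark}} 1. By (\ref{jensen}), the theorem applies to every noise as soon as $A+L$ is Hurwitz. This is equivalent to $A$ being Hurwitz and $-A^{-1}L$ having spectral radius below $1$. Under the assumptions of \cite{JL}, the entries of $e^{At}=\E\Phi_A(t)$ are at most $e^{-\lambda t}\E R$. So $A$ is Hurwitz, and for $L=M\one\one^T$ the spectral radius of $-A^{-1}L$ is at most $Md^2\E R/\lambda$. In the same way it is at most $\|L\|_2\,\E\overline R/\lambda$ in the notation of \cite{Lv}, where $\|L\|_2$ is the Euclidean Lipschitz constant of the output $Lx$. Thus no choice of $\lambda$ and $R$ takes either criterion beyond the Hurwitz case, whereas Theorem \ref{thm:exp} even allows $A$ to be unstable.

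We now give the exact condition.

\begin{theorem}[{\rm Sharp small-gain theorem}]\label{thm:iff}
Let {\rm(L)} hold and let $L\ge0$. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item System (\ref{sde}) is globally stable for every bounded $h\in\mathcal H(L)$.
\item System (\ref{sde}) synchronizes for every smooth bounded $h$ with $0\le Dh\le L$.
\item For each class $I$ of $A+L$, either $\Lambda_I(A+L)<0$, or $\Lambda_I(A+L)=0$ and $I$ contains a noisy index.
\end{enumerate}
In particular, if every class contains a noisy index, then {\rm(a)} holds if and only if $\Lambda(A+L)\le0$.
\end{theorem}
\begin{proof}
It is clear that (a) implies (b).

(b)$\Rightarrow$(c). Choose a smooth bounded function $\chi$ with $0\le\chi'\le1$ and $\chi(r)=r$ on $[0,1]$, and put $h_i(x)=\chi((Lx)_i)$. Then $0$ is a solution. If some $\Lambda_I(A+L)>0$, Lemma \ref{lem:unst} contradicts (b). Suppose instead that $\Lambda_I(A+L)=0$ and that $I$ has no noisy index. Let $e$ be the Perron vector of the block $I$, extended by zero and scaled so that $Le\le\one$. Then $\sigma_ke=0$ and $Ae+h(e)\ge0$. So the constant $e$ is a subsolution and $\varphi(t,\omega)e\ge e$, which again contradicts (b).

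(c)$\Rightarrow$(a). Let $h\le\Gamma$ with $\Gamma\gg0$, and let $b$ be as in Lemma \ref{lem:abs} with $G=0$. Let $\psi$ be the RDS of the monotone output $g(z)=\min(Lz,\Gamma)$. By Lemma \ref{lem:abs}(iii), $z_s(\omega)=\psi(s,\theta_{-s}\omega)(2b(\theta_{-s}\omega))$ decreases to an $\mathscr F_-$-measurable equilibrium $z$ of $\psi$. By Lemmas \ref{lem:abs}(ii) and \ref{lem:diff}, for each $s$ we have
\[
[\varphi(t,\theta_{-t}\omega)x-\varphi(t',\theta_{-t'}\omega)y]\le z_s(\omega)
\]
for all $x,y$ in a given bounded set and all large $t,t'$. It therefore suffices to prove that $z=0$ almost surely.

Suppose not. Number the classes so that an index is accessible only from its own class and earlier ones. Let $I$ be the first class for which $\zeta=z_I$ is not almost surely zero. Then $\zeta$ is an equilibrium of the subsystem $I$ with output $\min(L_{II}\zeta,\Gamma_I)$. By (\ref{low}) and ergodicity, $\zeta\ne0$ almost surely. Let $\Psi$ be the fundamental matrix of the block $I$ of $A+L$. Its entries are positive for $t>0$. Variation of constants gives $\zeta(\theta_1\omega)=\Psi(1,\omega)\zeta(\omega)-\delta(\omega)$, where
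\[
\delta(\omega)=\int_0^1\Psi(1-s,\theta_s\omega)\big(L_{II}\zeta(\theta_s\omega)-\Gamma_I\big)^+ds .
\]
Put $\kappa(\omega)=\min_i\delta_i(\omega)/(\Psi(1,\omega)\zeta(\omega))_i\in[0,1]$. Then $\zeta(\theta_1\omega)\le e^{-\kappa(\omega)}\Psi(1,\omega)\zeta(\omega)$, and by iteration
\[
\log|\zeta(\theta_n\omega)|\le\log|\zeta(\omega)|+\log\|\Psi(n,\omega)\|-\sum_{k<n}\kappa(\theta_k\omega).
\]
Divide by $n$. The left side tends to $0$ in probability, by stationarity, so the ergodic theorem gives $\E\kappa\le\Lambda_I(A+L)$. By (c), we must have $\kappa=0$ almost surely, $\Lambda_I(A+L)=0$, and $I$ contains a noisy index $i$.

Since $\Psi$ has positive entries, $\kappa=0$ forces $L_{II}\zeta\le\Gamma_I$ almost surely. Hence $\zeta(\theta_t\omega)=\Psi(t,\omega)\zeta(\omega)$ and $\zeta\gg0$. Also $L_{II}\ne0$, for otherwise $\Lambda_I(A+L)\le\Lambda(A)<0$. So some component $\zeta_j$ is essentially bounded. But
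\[
\zeta_j(\theta_2\omega)\ge\Psi_{ji}(1,\theta_1\omega)\cdot\exp\big(a_{ii}-\tfrac12c_i+B^i_1(\omega)\big)\cdot\zeta_i(\omega).
\]
The three factors are positive and independent, and the middle one is unbounded. This is a contradiction.
\qquad\end{proof}

The output used to prove necessity is monotone and vanishes at the origin, a case covered by \cite[Remark 3]{JL}. Theorem \ref{thm:pos} will show that for irreducible $A$ and nonzero noise, every monotone counterexample must vanish there.

We apply these results to the single loop system
\begin{equation}\label{loop}
\left\{\begin{array}{l}
dx_1=[-\alpha_1x_1+f(x_n)]dt+\sigma_1x_1dW^1_t,\\
dx_i=[x_{i-1}-\alpha_ix_i]dt+\sigma_ix_idW^i_t,\quad2\le i\le n,
\end{array}\right.
\end{equation}
where $\alpha_i>0$, $f:\R_+\to\R_+$, and the $\sigma_i$ are now scalars. Put $\beta_i=\alpha_i+\frac12\sigma_i^2$. Let $\lambda(M)$ be the top exponent of (\ref{loop}) with $f(r)=Mr$.

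\begin{corollary}\label{cor:loop}
There is a number $M_*\in[\alpha_1\cdots\alpha_n,\infty)$ such that $\lambda(M)$ has the sign of $M-M_*$. If some $\sigma_i\ne0$, then (\ref{loop}) is globally stable for every bounded $f$ with Lipschitz constant at most $M_*$, and no larger constant has this property.

If $|\sigma_i|=\sigma>0$ for all $i$, then
\begin{equation}\label{formula}
\lambda(M)=-\sigma^2\,\frac{Z'(\log M)}{Z(\log M)},
\end{equation}
where $Z$ is the convolution of the $n$ functions $y\mapsto\exp\big((\beta_iy-e^y)/\sigma^2\big)$. Thus $\log M_*$ is the unique maximum point of $Z$.
\end{corollary}
\begin{proof}
The entries of the fundamental matrix $\Psi$ are power series in $M$ with nonnegative coefficients. Hence $\lambda$ is a nondecreasing convex function of $\log M$. It is negative for $M<\prod\alpha_i$, by (\ref{jensen}). Moreover $\lambda(M)\ge\E\log\Psi_{11}(1)$, which tends to infinity with $M$ by monotone convergence. This gives $M_*$. The loop forms a single class for $M>0$, so the second assertion follows from Theorem \ref{thm:iff} and its proof.

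Formula (\ref{formula}) is clear for $n=1$, so let $n\ge2$ and read indices cyclically. For a positive solution $z$ of the linear loop, put $y_1=\log(Mz_n/z_1)$ and $y_i=\log(z_{i-1}/z_i)$ for $i\ge2$. Then $\sum y_i=\log M$ and
\[
d\log z_i=F_i(y)dt+\sigma_idW^i,\qquad F(y)=\sum_i(e^{y_i}-\beta_iy_i),\qquad F_i=\partial_iF .
\]
With $D_i=\partial_{i+1}-\partial_i$, the generator of $y$ is
\[
\sum_i\big(\tfrac{\sigma^2}2D_i^2+F_iD_i\big)=\sum_i\big(\tfrac{\sigma^2}2D_i^2-\tfrac12(D_iF)D_i\big)+\tfrac12\sum_i(F_i+F_{i+1})D_i .
\]
Let $\pi$ be the probability measure on the hyperplane $\sum y_i=\log M$ with density proportional to $e^{-F/\sigma^2}$. The first sum on the right is symmetric for $\pi$. The second is a vector field with divergence $\frac12\sum(e^{y_{i+1}}-e^{y_i})=0$, and applied to $F$ it gives $\frac12\sum(F_{i+1}^2-F_i^2)=0$. So $\pi$ is infinitesimally invariant. Since $y$ does not explode, $\pi$ is invariant \cite[Theorem 4.9.17]{EK}.

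Start $y$ from $\pi$. Then $t^{-1}\log|z(t)|\to\lambda(M)$, the ratio $|z|/z_n$ is stationary, and $t^{-1}\log(z_n(t)/z_n(0))$ converges in $\mathcal L^1$ by the ergodic theorem. Hence $\lambda(M)=\int F_n\,d\pi$. Differentiating the convolution integral through its last factor turns this into (\ref{formula}).
\qquad\end{proof}

The measure $\pi$ is the product-form stationary measure of the O'Connell--Yor polymer \cite{OY} on a ring, see \cite{CGS}. For $n=1$ the corollary gives $M_*=\alpha_1+\frac12\sigma_1^2$.

{\bf Example 4.1.} For the Goodwin output $f(r)=V/(K+r^m)$ with $m,K>1$, we have $|f'|\le mV/K$. So $mV<K\alpha_1\cdots\alpha_n$ gives global stability for all noise intensities. For the loop with $\alpha=(8,9,10)$ in \cite[Remark 4]{JL}, the estimate obtained there admits gains up to $1/(9\times3.0528)\approx0.036$, while $M_*\ge720$.

\subsection{Type two: positive feedback with arbitrary gain}
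We introduce one condition on the noise and one on the output.
\begin{enumerate}[(N)]
\item Every index is $A$-accessible from a noisy index.
\end{enumerate}
\begin{enumerate}[(P)]
\item $\varphi(t_0,\omega_0)0\gg0$ for some $t_0>0$ and $\omega_0\in\Omega$.
\end{enumerate}
Condition (N) allows a single Wiener process, acting with arbitrary signs. Condition (P) holds if every index is $A$-accessible from some $i$ with $h_i(0)>0$. It is plainly necessary for a globally attracting equilibrium $v\gg0$.

\begin{theorem}\label{thm:pos}
Let {\rm(L)} hold.
\begin{enumerate}[{\rm(i)}]
\item If {\rm(N)} holds, then for every monotone $h$ satisfying {\rm(G)} and {\rm(P)}, system (\ref{sde}) is globally stable with a positive rate, and $v\gg0$ almost surely.
\item If {\rm(N)} fails, there is a smooth, bounded, monotone $h$ with bounded derivatives and $h(0)\gg0$ for which (\ref{sde}) does not synchronize.
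\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $x^0=\varphi(t_0,\omega_0)0$ and $P=\Phi_A(t_0,\omega_0)$. By monotonicity and variation of constants,
\[
\varphi(t_0,\omega_0)x\ge x^0+Px .
\]
Choose $w\in\R^d$ outside finitely many hyperplanes, so that $\tau_i=\sum_kw_k\sigma_k^i\neq0$ for every noisy $i$. Let $\mathcal T={\rm diag}(\tau_i)$ and $\kappa=\min_ie^{a_{ii}-c_i/2}$. By (\ref{low}), the ramp $t\mapsto Ntw$, $0\le t\le1$, sends $x$ to a point above $\kappa e^{N\mathcal T}x$, for any $N\in\R$.

Form $\omega'$ by concatenating five pieces: $\omega_0|_{[0,t_0]}$, the ramp with parameter $N$, $\omega_0|_{[0,t_0]}$, the ramp with parameter $-N'$, and $\omega_0|_{[0,t_0]}$. At time $T=3t_0+2$,
\[
\varphi(T,\omega')0\ge\kappa Pe^{-N'\mathcal T}\big(x^0+\kappa Pe^{N\mathcal T}x^0\big).
\]
Given $j$, choose a noisy $i$ with $P_{ji}>0$, as (N) permits. The $j$th component of the right side is at least
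\[
\kappa P_{ji}e^{N'|\tau_i|}x^0_i\quad\mbox{if }\tau_i<0,\qquad\kappa^2P_{jj}P_{ji}e^{N\tau_i-N'\tau_j}x^0_i\quad\mbox{if }\tau_i>0 .
\]
Taking first $N'$ and then $N$ large makes all components as large as we please, with $T$ fixed. Hence (S) holds, and Proposition \ref{pro:split} applies.

Finally, $v(\theta_{t_0}\omega)\ge\varphi(t_0,\omega)0\gg0$ for almost all $\omega$ near $\omega_0$. The event $\{v\gg0\}$ is forward invariant by (\ref{low}), so it has probability one.

(ii) Let $J$ be the set of indices that are not accessible from a noisy one. The components in $J$ obey $\dot x_J=A_{JJ}x_J+h_J(x)$, and $A_{JJ}$ is Hurwitz by (L). Put $e=-A_{JJ}^{-1}\one\gg0$ and fix $j\in J$. Let $h(x)=\chi(x_j/e_j)\one$, where $\chi$ is smooth, nondecreasing and eventually constant, with $\chi(0)>0$, $\chi(1)=1$ and $\chi(2)=2$. Then both $x_J\equiv e$ and $x_J\equiv2e$ are solutions.
\qquad\end{proof}

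\textsc{{\it Remark}} 2. Suppose that $A$ is irreducible and some $\sigma_k\ne0$. For monotone $h$, Small-gain Theorem I of \cite{JL} then holds with its gain condition (H$_2$) and its moment condition (R) both deleted. Under (N), the sublinearity condition in the monotone case of Small-gain Theorem II of \cite{JL} can be deleted as well. When (N) fails, the sublinear map in condition (H$_3$) of that theorem has to be understood as order-preserving, since otherwise the example in (ii) would satisfy it.

In a single loop, the position of the noise does not matter.

\begin{corollary}\label{cor:pos}
In (\ref{loop}), let $f$ be bounded, $C^1$ and nondecreasing, and let $\sigma_k\ne0$ for at least one $k$.
\begin{enumerate}[{\rm(i)}]
\item If $f(0)>0$, the system is globally stable with a positive rate.
\item If $f(0)=0$, the system is globally stable with $v=0$ when $f'(0)<M_*$, and it does not synchronize when $f'(0)>M_*$.
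\end{enumerate}
\end{corollary}
\begin{proof}
Take a path whose $k$th component is linear and whose other components vanish. Along it, (\ref{loop}) becomes $\dot x_1=f(x_n)-\beta_1'x_1$, $\dot x_i=x_{i-1}-\beta'_ix_i$. Here $\beta'_i=\beta_i$ for $i\ne k$, and $\beta_k'>0$ may be prescribed. Put $\pi_i=\beta_1'\cdots\beta_i'$. Passing once along the chain shows that all limit points of $x_n$ lie in $[f(0)/\pi_n,f(\infty)/\pi_n]$. Passing along it again gives
\begin{equation}\label{twice}
\frac{f(f(0)/\pi_n)}{\pi_i}\le\liminf_{t\to\infty}x_i\le\limsup_{t\to\infty}x_i\le\frac{f(f(\infty)/\pi_n)}{\pi_i}.
\end{equation}

(i) Constant $f$ is covered by Theorem \ref{thm:exp}, so let $f(0)<f(\infty)$. Choose $\beta_k'$ large for $\omega$ and small for $\omega'$. The upper numerator in (\ref{twice}) is then close to $f(0)$ for $\omega$, and the lower numerator is close to $f(\infty)$ for $\omega'$. Each $\pi_i$ is at least as large for $\omega$ as for $\omega'$. Hence (S) holds for large $T$, and Proposition \ref{pro:split} applies.

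(ii) The last assertion follows from Lemma \ref{lem:unst}. Let $f'(0)<M<M_*$, and choose $\delta$ with $f(r)\le Mr$ on $[0,\delta]$. Let $z$ be the equilibrium of Lemma \ref{lem:abs}(iii). By Lemma \ref{lem:abs}(ii), it suffices to show that $z=0$.

Choose $r$ with $\PP(z\le r\one)>0$, and let $\epsilon>0$. By (\ref{twice}) with $\beta'_k$ large, some path drives $r\one$ into $\{|x|<\epsilon\}$. Full support, independence and stationarity give $\PP(|z|<\epsilon)>0$. Now take $R$ from Lemma \ref{lem:lin} for the linear loop with gain $M$. It is independent of $z$, so $\PP(R|z|<\delta)>0$. On this event, comparison gives $|z(\theta_t\omega)|\le R(\omega)e^{-\gamma t}|z(\omega)|$ for all $t\ge0$. The ergodic theorem, applied to $\min(1,|z|)$, now yields $z=0$ almost surely.
\qquad\end{proof}

{\bf Example 4.2.} The Othmer--Tyson output $f(r)=k_0(1+r^m)/(K+r^m)$, with $K,m>1$, falls under (i). The Griffith output $f(r)=Kr^m/(1+Kr^m)$, with $m>1$, has $f(0)=f'(0)=0$ and falls under (ii). Both systems are therefore globally stable for {\it all} parameter values once one $\sigma_k$ is nonzero. Examples 4.2 and 4.3 of \cite{JL} obtain this for small $k_0$ and small $K$, respectively.

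\subsection{Type three: negative feedback with large gain}
It is natural to hope that Theorem \ref{thm:pos} extends to anti-monotone outputs, at least for nondegenerate noise. We disprove this with the Goodwin system
\begin{equation}\label{good}
\left\{\begin{array}{l}
dx_1=\big[-\alpha_1x_1+\frac V{K+x_2^m}\big]dt+\sigma_1x_1dW^1_t,\\[2pt]
dx_2=[x_1-\alpha_2x_2]dt+\sigma_2x_2dW^2_t .
\end{array}\right.
\end{equation}
Without noise, (\ref{good}) has bounded solutions, negative divergence and a unique equilibrium, which is a sink. By the Poincar\'e--Bendixson theorem, that equilibrium attracts every solution, whatever the value of $m\ge1$.

\begin{theorem}\label{thm:neg}
Fix $\alpha_1,\alpha_2,K>0$, $V>K\alpha_1\alpha_2$, $s_1\in\R$ and $s_2\neq0$, and let $\sigma_i=s_i/m$. For all sufficiently large $m$, the set of pairs $(x,y)$ for which $\varphi(t,\cdot)x-\varphi(t,\cdot)y\to0$ in probability has Lebesgue measure zero. In particular, (\ref{good}) has no globally attracting random equilibrium.
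\end{theorem}

The proof uses the two-point motion $\Xi_t=(\varphi(t,\omega)x,\varphi(t,\omega)y)$ on the invariant open set $E=\{(x,y)\in(0,\infty)^4:x\ne y\}$. In Stratonovich form, $W^2$ drives it along the vector field
\[
\mathcal N=\sigma_2(x_2\partial_{x_2}+y_2\partial_{y_2}).
\]
The next lemma is a variational counterpart of the Fisher information identity in \cite{BBP}.

\begin{lemma}\label{lem:fisher}
Let $\Xi_0$ be independent of $W$ and uniformly distributed on a compact set $\mathcal C\subset E$ of volume $|\mathcal C|>0$. If $g\in C^\infty(E)$, and $g$ and $\mathcal Ng$ are bounded, then
\[
\limsup_{t\to\infty}\frac1t\,\E\int_0^t\big(\mathcal Ng-\tfrac12g^2\big)(\Xi_s)\,ds\le2(\beta_1+\beta_2).
\]
\end{lemma}
\begin{proof}
The Stratonovich drift of (\ref{good}) has constant divergence $-\beta_1-\beta_2$. So the two-point flow has Jacobian
\[
J_t(W)=\exp\big(2\sigma_1W^1_t+2\sigma_2W_t^2-2(\beta_1+\beta_2)t\big).
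\]
Let $\tilde\Xi^\xi$ be the solution starting at $\xi\in E$ of the two-point equation with the additional drift $g\mathcal N$. It coincides with the original two-point motion driven by
\[
\hat W=\Big(W^1,\ W^2+\int_0^\cdot g(\tilde\Xi^\xi_s)\,ds\Big).
\]
As $g$ is bounded, it stays in $E$ for all time. The substitution (\ref{ode}) turns its equation into an ordinary differential equation on $E$, so $\xi\mapsto\tilde\Xi_t^\xi$ is injective and $C^1$. Since ${\rm div}(g\mathcal N)=\mathcal Ng+2\sigma_2g$, Liouville's formula gives the Jacobian
\[
\tilde J_t=J_t(\hat W)\exp\int_0^t\mathcal Ng(\tilde\Xi^\xi_s)\,ds .
\]
Let $\rho(\xi)=c(1+|\xi|)^{-5}$, normalized to be a probability density on $E$. Changing variables gives $\int_E\rho(\tilde\Xi^\xi_t)\tilde J_t\,d\xi\le1$ for every path. Take expectations, and apply Girsanov's theorem for each fixed $\xi$. This yields
\[
\int_E\E\Big[\rho(\Xi^\xi_t)\,J_t(W)\exp\Big(\int_0^t\big(\mathcal Ng-\tfrac12g^2\big)(\Xi^\xi_s)\,ds+\int_0^tg(\Xi_s^\xi)\,dW^2_s\Big)\Big]d\xi\le1 .
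\]
Restricting the integral to $\mathcal C$ and using Jensen's inequality, we obtain
\[
\E\log\rho(\Xi_t)-2(\beta_1+\beta_2)t+\E\int_0^t\big(\mathcal Ng-\tfrac12g^2\big)(\Xi_s)\,ds\le-\log|\mathcal C| .
\]
The first term is bounded below uniformly in $t$, by Lemma \ref{lem:abs}(i).
\qquad\end{proof}

{\it Proof of Theorem \ref{thm:neg}.}
The set of synchronizing pairs is Borel. Suppose that it has positive measure along a sequence $m\to\infty$. For each such $m$, choose a compact subset $\mathcal C\subset E$ of positive volume, and let $\Xi_t=(X_t,Y_t)$ be as in Lemma \ref{lem:fisher}. Then $X_t-Y_t\to0$ in probability.

{\it Step 1: rescaling and tightness.} In the coordinates $q=m(x_2-1)$ and $p=\sqrt m(x_1-\alpha_2)$, the process $X$ satisfies
\begin{align*}
dq&=(\sqrt m\,p-\alpha_2q)dt+s_2(1+q/m)dW^2,\\
dp&=(-\sqrt m\,u_m(q)-\alpha_1p)dt+s_1(\alpha_2/\sqrt m+p/m)dW^1,
\end{align*}
where $u_m(q)=\alpha_1\alpha_2-V/(K+(1+q/m)^m)$ for $q\ge-m$. The increasing functions $u_m$ converge in $C^1_{\rm loc}$ to
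\[
u(q)=\alpha_1\alpha_2-\frac V{K+e^q}.
\]
This limit is bounded, analytic and strictly increasing. It changes sign because $V>K\alpha_1\alpha_2$.

Consequently $qu_m(q)\ge c|q|-C_1$, where $c>0$ and $C_1$ do not depend on large $m$. Also $(1+q/m)^2u_m'(q)=Vx_2^{m+1}/(K+x_2^m)^2$ is bounded uniformly in $m\ge1$. The function $H_m=\frac12p^2+\int_0^qu_m$ is bounded below. By It\^o's formula its drift is
\[
-\alpha_1p^2-\alpha_2qu_m+\tfrac12s_1^2\Big(\frac{\alpha_2}{\sqrt m}+\frac pm\Big)^2+\tfrac12s_2^2\Big(1+\frac qm\Big)^2u_m'\le C_2-c'(p^2+|q|),
\]
with $c'>0$ and $C_2$ independent of large $m$. Hence
\begin{equation}\label{tight}
\limsup_{t\to\infty}\frac1t\int_0^t\E(p_s^2+|q_s|)\,ds\le C_2/c' .
\end{equation}

{\it Step 2: a limit measure.} Write $Y-X$ in the coordinates $(q,p)$ as $w=(w_1,w_2)$, and let $\phi\in S^1$ be the polar angle of $w\neq0$. Then
\begin{align*}
dw_1&=(\sqrt m\,w_2-\alpha_2w_1)dt+\sigma_2w_1dW^2,\\
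dw_2&=(-\sqrt m\,a_tw_1-\alpha_1w_2)dt+\sigma_1w_2dW^1,
\end{align*}
where $a_t=\int_0^1u_m'(q_t+rw_{1,t})\,dr$. For fixed $m\ge2$, the function $u_m'$ is bounded and uniformly continuous. So synchronization gives $\E|a_t-u'_m(q_t)|\to0$.

By (\ref{tight}), the time-averaged laws of $(q,p,\phi)$ have a weak limit point $\nu_m$ on $\R^2\times S^1$ as $t\to\infty$, and the family $(\nu_m)$ is tight. Let $\nu$ be a weak limit point of $(\nu_m)$ as $m\to\infty$. It is a probability measure. Define
\[
\mathcal Y=p\,\partial_q-u(q)\,\partial_p-\big(\sin^2\phi+u'(q)\cos^2\phi\big)\partial_\phi ,
\]
and define $\mathcal Y_m$ in the same way with $u_m$ in place of $u$. For $F\in C_c^\infty(\R^2\times S^1)$, the drift of $F(q_t,p_t,\phi_t)$ is
\[
\sqrt m\,\mathcal Y_mF-\sqrt m\,(a_t-u_m'(q_t))\cos^2\phi_t\,\partial_\phi F+O(1),
\]
where the $O(1)$ term is bounded uniformly in $t$, $\omega$ and large $m$. Averaging in time gives $\int\mathcal Y_mF\,d\nu_m=O(m^{-1/2})$, and so $\int\mathcal YF\,d\nu=0$. Since $\mathcal Y$ is smooth and complete, $\nu$ is invariant under its flow.

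On functions of $(q,p,\phi)$, the field $\mathcal N$ acts as $s_2(1+q/m)\partial_q-\sigma_2\sin\phi\cos\phi\,\partial_\phi$. Apply Lemma \ref{lem:fisher} and pass to the two limits. For all $g\in C_c^\infty(\R^2\times S^1)$ we get
\[
\int\big(s_2\partial_qg-\tfrac12g^2\big)d\nu\le2(\alpha_1+\alpha_2).
\]
Replacing $g$ by $\pm g/\|g\|_\infty$ gives
\begin{equation}\label{bv}
\Big|\int\partial_qg\,d\nu\Big|\le C_3\|g\|_\infty .
\end{equation}

{\it Step 3: thin sets are null.} Call a Borel set {\it thin} if, for every $(p,\phi)$, its section in $q$ has Lebesgue measure zero. Let $0\le F\in C_c^\infty$, and let $\chi$ be a smooth cutoff equal to $1$ near $0$. Apply (\ref{bv}) to $g=\chi(q/r)\int_{-\infty}^qF(q',p,\phi)\,dq'$ and let $r\to\infty$. We obtain
\[
\int F\,d\nu\le C_3\sup_{p,\phi}\int F(q,p,\phi)\,dq ,
\]
and this extends to continuous $F\ge0$ with compact support. Let such functions decrease to the indicator of a compact thin set. By Dini's theorem the right side tends to $0$. By inner regularity, $\nu$ vanishes on every thin set.

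{\it Step 4: shear.} The flow of $\mathcal Y$ is the Hamiltonian flow $\psi_t$ of $H=\frac12p^2+\int_0^qu$, together with the direction of a tangent vector $D\psi_tw$. The function $H$ is analytic, strictly convex and proper. Each level $H=\mathcal E>\min H$ is a periodic orbit, and its period $T(\mathcal E)$ is analytic in $\mathcal E$. Since $|\dot p|\le\|u\|_\infty$ while the range of $p$ on the orbit grows without bound, $T(\mathcal E)\to\infty$ as $\mathcal E\to\infty$. So $T'$ has at most countably many zeros.

Let $\Sigma_0$ be the set where $H=\min H$ or $T'(H)=0$. Its sections in $q$ are countable, so $\nu(\Sigma_0)=0$. Outside $\Sigma_0$, each orbit meets $\{p=0\}$ at isolated times only. By invariance and Fubini's theorem, $\nu\{p=0\}=0$.

Let $X_H=(p,-u(q))$. Differentiating the identity $\psi_{kT(H(z))}(z)=z$ in $z=(q,p)$ gives
\[
D\psi_{kT}(z)w=w-kT'(H(z))\,(\nabla H(z)\cdot w)\,X_H(z),\qquad k\in\mathbb N .
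\]
Outside $\Sigma_0$, therefore, either $\nabla H\cdot w=0$ or $|D\psi_tw|\to\infty$. The quantity $\nabla H(\psi_tz)\cdot D\psi_tw$ is constant in $t$. In both cases the continuous function
\[
\Theta=\nabla H\cdot\frac w{|w|}=u(q)\cos\phi+p\sin\phi
\]
tends to $0$ along the orbit. By Poincar\'e recurrence, $\Theta=0$ almost everywhere for $\nu$.

Thus $\nu$ is carried by $\{\Theta=0,\ p\ne0\}$. On this set $\cos\phi\neq0$ and $u(q)=-p\tan\phi$, which determines $q$ from $(p,\phi)$. The set is therefore thin, and Step 3 gives $\nu=0$. This contradicts the fact that $\nu$ is a probability measure.
\qquad\endproof

\section{Discussion}
For outputs described by an entrywise derivative bound $L$, Theorem \ref{thm:iff} is a necessary and sufficient small-gain condition. The relevant quantity is the exponent of the closed linear loop $A+L$, so the optimization of $\E R/\lambda$ raised in \cite{JL} is no longer needed. For the single loop with equal noise intensities, formula (\ref{formula}) gives the critical gain in every dimension.

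Theorems \ref{thm:pos} and \ref{thm:neg} show that the two signs of feedback, which (\ref{old}) treats alike, respond to noise in opposite ways. Arbitrarily weak noise removes the multistability of a positive loop. Weak noise can also destroy the global stability of a negative loop.

Some questions are not settled here. The constant $M_*$ is optimal among all Lipschitz outputs, but we have not determined the largest admissible gain among decreasing outputs alone. Theorem \ref{thm:neg} shows that this gain is finite for the parameters considered there. Corollary \ref{cor:pos} leaves out the case $f(0)=0$, $f'(0)=M_*$, unless $f$ is covered by Corollary \ref{cor:loop}. Finally, our arguments use the cooperativity of $A$ and the diagonal form of the noise. Outside that setting the criterion of \cite{Lv} still applies, and the optimal condition is not known to us.

\end{document}
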